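# A finiteness theorem for quiver linear free divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to a finite list, the linear free divisors that arise as discriminants in representation spaces of quivers. There is a finite set of such divisors from which all others, over all quivers, are obtained by three operations: reflection functors, gluing at a vertex of dimension one, and subdividing an arrow between spaces of equal dimension. The proof attaches a poset to the components of the divisor and studies it by means of Kac–Moody root systems. An example on the wild diagram $E_{10}$ shows that sporadic generators occur.

## 1. Introduction

Let $Q$ be a connected quiver and $d$ a sincere real Schur root. The group $\mathrm{PGL}(Q,d)$ has the same dimension as $\mathrm{Rep}(Q,d)$ and acts on it with an open orbit. The determinant of the infinitesimal action is an equation $f$ for the complement $D$ of this orbit. If $f$ is reduced, then by Saito's criterion [Sai80] the logarithmic vector fields along $D$ have a basis of linear vector fields. One then says that $(Q,d)$ *defines a linear free divisor*.

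This construction, due to Buchweitz and Mond [BM06], is the main source of reductive linear free divisors. Granger, Mond and Schulze [GMS11] ask which prehomogeneous vector spaces define linear free divisors, and in particular:

*Which pairs $(Q,d)$ define a linear free divisor?*

All roots of Dynkin quivers do [BM06]. So do the regular real Schur roots of tame trees [GMS11], and certain roots attached to rational triple points [NST14]. In general, $Q$ must be a tree, and the property is preserved by reflection functors [GMS11]. For wild quivers no classification was known.

Consider the following operations on pairs $(Q,d)$.

1. *Reflection* at a sink or a source, provided the new dimension vector is sincere.
2. *Gluing*: take two pairs, each with at least one arrow, and identify a vertex of dimension $1$ in the first with a vertex of dimension $1$ in the second.
3. *Subdivision*: replace an arrow $\mathbb C^n\to\mathbb C^n$ by a path $\mathbb C^n\to\mathbb C^n\to\mathbb C^n$.

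Our main result is the following.

**Theorem 1.1.** *There is a finite set $\mathcal P$ of pairs such that a pair $(Q,d)$ with at least one arrow defines a linear free divisor if and only if it is obtained from members of $\mathcal P$ by reflections, gluings and subdivisions.*

The number of components of $D$ is the number of arrows of $Q$. So the theorem has the following consequence.

**Corollary 1.2.** *There is an absolute constant $N$ such that every quiver linear free divisor with more than $N$ components becomes, after reflections, a product of two smaller ones or a subdivision of a smaller one.*

The set $\mathcal P$ must contain the single arrow $\mathbb C\to\mathbb C$. In Section 6 we show that this arrow does not suffice. Our proof does not list $\mathcal P$ and gives no value for $N$.

The closest finiteness statement we know is that a *fixed* quiver has only finitely many perpendicular categories of exceptional modules, up to equivalence [HHKU96]. In Theorem 1.1 the quiver varies.

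The proof runs as follows. In Section 2 we show that the components of $D$ form a poset, whose incidence algebra, after adding a maximum, is derived equivalent to $Q$. (For other work on piecewise hereditary incidence algebras see [MM17].) In Sections 3 and 4 we show that, if none of the operations simplifies $(Q,d)$, this poset consists of a bounded number of chains of a special kind, which we call strands. In Section 5 we bound the length of the strands.

We use Seidel switching [Sei76], the relation between line graphs and root systems [CGSS76], and the theorem of Chudnovsky, Kim, Oum and Seymour on large prime graphs [CKOS16].

## 2. Linear free divisors and posets

### 2.1. The three operations

Let $(Q,d)$ define a linear free divisor with components $D_1,\dots,D_k$, and let $M$ be the generic representation. We use the following facts from [GMS11, §3.2, §3.8].

- $Q$ is a tree with $k+1$ vertices.
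- A general point of $D_i$ has an open orbit in $D_i$ and is a sum $X_i\oplus Y_i$ of two exceptional representations. All $\mathrm{Hom}$ and $\mathrm{Ext}$ spaces between them vanish, except that $\mathrm{Ext}(Y_i,X_i)=\mathbb C$. The non-split extension is
$$0\to X_i\to M\to Y_i\to 0.\tag{2.1}$$
- Reflections preserve linear freeness. A reflection can produce a zero entry only at a leaf of dimension $1$ whose neighbour has dimension $1$.

**Lemma 2.1.** *A gluing or a subdivision defines a linear free divisor if and only if the pairs from which it is made do.*

*Proof.* Gluing takes the product of the spaces and of the groups.

The polynomial $f$ is the determinant of the tangent complex of the stack $[\mathrm{Rep}(Q,d)/\mathrm{PGL}(Q,d)]$. After a subdivision, the locus where a given one of the two new arrows is invertible is isomorphic to the old stack. These two loci cover the complement of a subset of codimension $2$. ∎

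Call a pair defining a linear free divisor *primitive* if no sequence of reflections turns it into a gluing or a subdivision. By Lemma 2.1 and induction on $k$, Theorem 1.1 says that there are finitely many primitive pairs up to reflections.

**From now on, until Section 6, $(Q,d)$ is primitive and $k\ge2$.** By the third fact above, $d$ then stays sincere under every sequence of reflections. In particular $Q$ is not Dynkin.

### 2.2. Derived categories

We refer to [Hap88, GL91, CB93] for the following. Let $\mathcal D$ be the bounded derived category of a tree quiver, with Auslander–Reiten translation $\tau$. We write $\langle\ ,\ \rangle$ for the Euler form and $(\ ,\ )$ for its symmetrization, so real roots have norm $2$.

An indecomposable object is *transjective* if it is a shift of a $\tau$-translate of a projective, and *regular* otherwise. The regular objects are those lying on a cycle of non-zero non-isomorphisms between indecomposables. The projectives of any path algebra with derived category $\mathcal D$ form a *slice* of transjective objects. Up to shift, any two slices are related by reflections. Thus for our primitive pair
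$$\mathrm{RHom}(M,V)\neq0\quad\text{for all transjective }V.\tag{2.2}$$

An exceptional sequence generates the derived category of an acyclic quiver. For an exceptional pair, $\mathrm{RHom}$ is concentrated in one degree. We put ${}^\perp K=\{X\mid \mathrm{RHom}(X,K)=0\}$ and $K^\perp={}^\perp\tau K$. The indecomposable direct factors of a category are its *blocks*.

**Lemma 2.2.** *Let $K\in\mathcal D$ be exceptional.*

1. *If $K$ is transjective and belongs to the vertex $w$, the blocks of ${}^\perp K$ are given by the components of the quiver with $w$ deleted.*
2. *If $K$ is regular, ${}^\perp K$ has at most two blocks, not all Dynkin. If there are two, then one has type $A_{m-1}$ and generates with $K$ a category of type $A_m$.*

*Proof.* For (1), choose a slice that makes $K$ injective.

Statement (2) is known [Str91, GL91], and we recall the argument. Let $K\to N\to\tau^{-1}K$ be the Auslander–Reiten triangle. Then $N\in{}^\perp K$, and $\mathrm{RHom}(K,-)=\mathrm{RHom}(N,-)$ on ${}^\perp K$. As $\mathcal D$ is connected, every block contains a summand of $N$.

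If $K$ is quasi-simple, $N$ is indecomposable. Otherwise $N$ has two summands, and the quasi-simple factors $S,\tau S,\dots,\tau^{m-1}S$ of $K$ generate a category $\mathcal W$ of type $A_m$. By Serre duality, $\mathcal W\cap{}^\perp K=\langle S,\dots,\tau^{m-2}S\rangle$ is orthogonal on both sides to ${}^\perp\mathcal W\ne0$, so it is a block.

Hence each block contains exactly one summand of $N$. If all blocks were Dynkin, we could choose slices through these summands. Together with $K$ they would form a tilting object with hereditary endomorphism algebra, and $K$ would be transjective. ∎

### 2.3. The poset of components

From (2.1) we get $\mathrm{RHom}(M,X_i)=0$ and $\mathrm{RHom}(X_i,M)=\mathbb C$. So each $X_i$ is a well defined, non-zero, proper subrepresentation of $M$. Let $\Pi=\{1,\dots,k\}$ be ordered by inclusion of the $X_i$. Let $\widehat\Pi$ be $\Pi$ with a maximum added.

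**Proposition 2.3.** *The module $M\oplus\bigoplus_iX_i$ is tilting, and its endomorphism algebra is the incidence algebra of $\widehat\Pi$. Primitive pairs with isomorphic posets are related by reflections.*

*Proof.* As $X_i\subset M$, the space $\mathrm{Ext}(X_i,X_j)$ is a quotient of $\mathrm{Ext}(M,X_j)=0$. The $X_i$ are distinct, since $X_i$ determines $D_i$. So the module is rigid with $k+1$ distinct summands. The description of the algebra follows from $\mathrm{Hom}(X_i,X_j)\subset\mathrm{Hom}(X_i,M)=\mathbb C$.

An isomorphism of posets therefore gives a derived equivalence preserving $M$. The two quivers are then two slices in one category. ∎

**Lemma 2.4.**

1. *Two incomparable elements of $\Pi$ cannot have both a common upper and a common lower bound.*
2. *There is no antichain $i,j,i',j'$ such that $i,j$ have a common upper bound and $i',j'$ have a common lower bound.*

*Proof.* For incomparable $i,j$, the cone $C$ of $X_i\oplus X_j\to M$ is a mutation of $M$, hence indecomposable. A common upper bound gives the map a non-zero cokernel, so $C$ is a module. A common lower bound gives it a non-zero kernel, so $C[-1]$ is a module. This proves (1).

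In (2), let $C'$ be the cone for $i',j'$. Each of $M,X_i,X_j$ has $\mathrm{RHom}(-,C')=\mathbb C$. Hence $\mathrm{Hom}(C,C'[1])\ne0$. But this is an $\mathrm{Ext}^2$ between modules. ∎

Call two elements equivalent if they are comparable with the same elements of $\Pi$, counting each element as comparable with itself. The classes are the *strands* of $\Pi$. They are chains, and by Lemma 2.4(1) they are convex. So $\Pi$ arises from the poset of its strands by replacing each element by a chain.

### 2.4. Switching

For $\sigma\colon\Pi\to\{\pm\}$, let $z_i$ be the dimension vector of $X_i$ if $\sigma(i)=-$, and of $Y_i$ if $\sigma(i)=+$. Then $d,z_1,\dots,z_k$ is a basis of the root lattice consisting of real roots. Put $h=(d,\cdot\,)$. Then
$$h(z_i)=1,\qquad (z_i,z_j)\in\{0,1\}\quad(i\ne j).$$
Let $G_\sigma$ be the graph on $\Pi$ with an edge where $(z_i,z_j)=1$. We identify its vertices with the roots $z_i$. Two vertices of equal sign are adjacent if they are comparable, and two of opposite sign if they are incomparable. Changing the sign of a vertex exchanges its neighbours and non-neighbours; this is called *switching* at that vertex.

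Suppose that $U=\sigma^{-1}(-)$ is an order ideal. Order the $X_i$ as an exceptional sequence with those in $U$ first, and append $M$. Mutate the $X_j$ with $j\notin U$ to the right of $M$. Then mutate $M$ to the far left. This gives an exceptional object $K_U$ such that
$$\mathrm{RHom}(M,K_U)=\mathbb C,\qquad {}^\perp K_U=\langle X_i,\,Y_j\mid i\in U,\ j\notin U\rangle .\tag{2.3}$$
The class of $K_U$ arises from $d$ by reflections in the $z_i$, $i\in U$. The blocks of ${}^\perp K_U$ correspond to the components of $G_\sigma$.

If $K_U$ is transjective, then after reflections $M$ has dimension $1$ at the corresponding vertex. By primitivity this vertex is a leaf, so $G_\sigma$ is connected.

**Proposition 2.5.** *Let $\sigma$ be arbitrary and let $\Pi=A\sqcup B$, with no edge of $G_\sigma$ between $A$ and $B$. Then $A$ or $B$ is a (possibly empty) clique.*

*Proof.* We may assume that $A,B\neq\emptyset$. Suppose first that $U=\sigma^{-1}(-)$ is an ideal. Then $K_U$ is regular. By Lemma 2.2, one side, say $A$, spans a root lattice $A_{m-1}$, and spans $A_m$ together with $K_U$.

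Let $d'$ arise from $d$ by performing only the reflections indexed by $U\cap B$. Then $d'$ is a root of $A_m$ outside $A_{m-1}$, and $(d',z_i)=1$ for $i\in A$. In suitable standard coordinates, $d'=\varepsilon_0-\varepsilon_1$ and each $z_i$ has the form $\varepsilon_j-\varepsilon_1$. So $A$ is a clique.

Now let $\sigma$ be arbitrary and suppose that neither side is a clique. Splitting by signs, put $C_1=A^-\cup B^+$ and $C_2=A^+\cup B^-$. An element of $A$ and one of $B$ are comparable exactly when they lie in the same $C_i$. So each $C_i$ is an ordinal sum of *layers*, lying alternately in $A$ and $B$. By transitivity:

(∗) if $x<y$ lie in different $C_i$, then they lie on the same side, $x$ is in a bottom layer and $y$ is in a top layer.

Call an element of $C_i$ *free* if it is comparable with all of $C_i$ and with nothing else. A free element is adjacent to every other element of its side. So we may move it to the other side and change its sign without affecting our hypotheses.

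By (∗) and Lemma 2.4(1), all elements of middle layers are free. We may therefore assume that each $C_i$ has at most two layers. If there is no relation between $C_1$ and $C_2$, the first case, applied with $U=\emptyset$, shows that one of them is a chain. Its elements are free, so we may assume that it has at most one layer.

Consider the relations $x<y$ between elements of opposite sign. By (∗), and since $A,B\ne\emptyset$, the element $x$ has the same sign in all such relations between $C_1$ and $C_2$. If there is one, this sign is also that of the bottom layer of any $C_i$ with two layers. If there is none, at most one $C_i$ has two layers. In either case $x$ has the same sign in all relations under consideration. After replacing $\sigma$ by $-\sigma$ if necessary, we are in the first case, a contradiction. ∎

## 3. Forbidden subgraphs

### 3.1. Null vectors

A finite set of real roots is *connected* if its non-orthogonality graph is connected. It is *semidefinite* if the form is positive semidefinite on its span.

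**Lemma 3.1.** *Let $\Psi_0\subset\Psi$ be connected sets of real roots, with $\Psi_0$ semidefinite. Let $\delta\ne0$ lie in the span of $\Psi_0$ and be orthogonal to $\Psi$. Then every isotropic vector in the span of $\Psi$ is a multiple of $\delta$.*

*Proof.* The reflections in $\Psi_0$ generate an infinite group of transformations of its span. Indeed, a finite group would preserve a complement of the radical, and this complement would contain $\Psi_0$. So the group produces infinitely many roots, and two of them, $\beta$ and $\beta'$, agree modulo the radical.

Put $\delta_0=\beta-\beta'$. All vectors $\beta+2n\delta_0$, $n\in\mathbb Z$, are roots. Hence every Weyl conjugate of $\delta_0$ is positive or negative. After conjugating and changing sign, let $\delta_0$ be positive of minimal height. Then $(\delta_0,\alpha)\le0$ for all simple roots $\alpha$.

A root orthogonal to $\delta_0$ is therefore supported in one component of the subdiagram where $(\delta_0,\alpha)=0$. By connectedness, $\Psi_0$ lies in a single component $J$. As $J$ supports $\delta_0$, it is an affine diagram. So $\delta$ is a multiple of $\delta_0$, and $\Psi$ lies in $J$ as well. ∎

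In particular, the radical of a connected semidefinite set has dimension at most $1$.

Fix a graph $G_\sigma$. Call $\delta\ne0$ *balanced* if it lies in the radical of a connected semidefinite set $\Psi_0$ of real roots in the span of the vertices, where $h(\delta)=0$ and $h$ does not vanish identically on $\Psi_0$.

**Corollary 3.2.** *No four independent vertices are orthogonal to a balanced vector.*

*Proof.* Apply Lemma 3.1 to $\Psi_0\cup\{d,z_1,\dots,z_4\}$ and the isotropic vector $2d-z_1-\dots-z_4$. ∎

Two constructions of radical vectors will recur. Let $a,a',b,\gamma_1,\gamma_2,\dots$ be real roots with $(a,b)=(a',b)=0$. Suppose that each $\gamma_i$ has product $1$ with all other roots in the list. Then
$$\begin{aligned}\delta&=\gamma_1+\gamma_2-a-a'-b&&\text{if }(a,a')=0,\\ \delta&=\gamma_1+\dots+\gamma_6-2a-2a'-3b&&\text{if }(a,a')=1\end{aligned}\tag{3.1}$$
is the null root of a system of type $\tilde D_4$ or $\tilde E_8$ respectively. To see the diagram, pass to the differences $\gamma_i-\gamma_{i+1}$ and, in the second case, $a-a'$.

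**Lemma 3.3.** *No $G_\sigma$ contains*

1. *an induced star with seven legs of length two;*
2. *a clique $c_1,\dots,c_5$ and further vertices $w_1,\dots,w_5$, such that $c_s$ is the only neighbour or the only non-neighbour of $w_s$ in the clique.*

*Proof.* (1) Let $c$ be the centre and let the legs be $c,a_s,e_s$. The $\tilde E_6$ null root $3c-\sum_{s\le3}(2a_s-e_s)$ is balanced and orthogonal to $e_4,\dots,e_7$.

(2) Three of the $c_s$ have equal sign and so form a chain. The vertex $w_s$ belonging to the middle one is comparable either with the middle one only, or with the outer two only. The first contradicts transitivity and the second Lemma 2.4(1). ∎

### 3.2. Prime graphs

A set of vertices is *homogeneous* if its elements all have the same neighbours outside it. A graph is *prime* if no proper subset with at least two elements is homogeneous.

The half-graph $H_n$ has vertices $a_1,\dots,a_n,b_1,\dots,b_n$ and edges $a_ib_j$ for $i\le j$. Make the $b_j$ a clique and add a vertex $w$. If $w$ is joined to all the $a_i$, the result is called $H'_{n,I}$. If $w$ is joined to $a_1$ only, it is called $H_n^*$.

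A *pin sequence* is a sequence of distinct vertices $v_0,\dots,v_n$ in which $v_{j-1}$ is the only neighbour, or the only non-neighbour, of $v_j$ among $v_0,\dots,v_{j-1}$.

**Theorem 3.4** ([CKOS16, Thm. 1.2]). *For each $n\ge 3$, every sufficiently large prime graph contains, as an induced subgraph, one of the following or its complement:*

1. *the star with $n$ legs of length two;*
2. *two $n$-cliques joined by a perfect matching;*
3. *an $n$-clique joined by a perfect matching to an independent set;*
4. *$H_n$;*
5. *$H'_{n,I}$;*
6. *$H_n^*$;*
7. *the graph induced by a pin sequence $v_0,\dots,v_n$.*

**Proposition 3.5.** *For each $\ell$, if $\Pi$ has sufficiently many strands, then some $G_\sigma$ contains an induced path with $\ell$ vertices.*

*Proof.* Call $i,j$ *twins* if every triple containing them spans an odd number of edges. This is an equivalence relation independent of $\sigma$. Choose a representative of each class, with an arbitrary sign. Choose the other signs so that each vertex is adjacent to its representative. Then twins have the same closed neighbourhood. So each class meets at most two strands, and there are many classes.

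Switch so that one representative $o$ is adjacent to no other representative. The remaining representatives induce a prime graph. Indeed, switching at the outside neighbours of a non-trivial homogeneous set would split $\Pi$ into two parts with no edge between them, each containing at least two classes. By Proposition 2.5 one part is a clique. That part is then a single class, a contradiction.

We now go through the cases of Theorem 3.4, with $n$ large.

*Cases 1–3.* The complement of (2), together with $o$, becomes (1) on switching at one of its two independent sets. Lemma 3.3 excludes (1) and the other four graphs.

*Case 4.* In $H_n$, the vector $a_1+a_2-b_2-b_3$ is balanced and orthogonal to $a_4,\dots,a_7$.

In the complement, keep five indices on which the signs of $a_i$ and of $b_i$ are constant. We obtain two chains. The three $a_i$ with inner indices are comparable with distinct, non-empty, proper subsets of the second chain. By Lemma 2.4(1), each lies entirely above or entirely below its subset. So two of them, $a<a'$, lie on the same side, say below. Some $b$ is above $a$ and incomparable with $a'$. Then $a'$ and $b$ contradict Lemma 2.4(1).

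*Case 5.* This graph is isomorphic to its complement. The vector $\delta=w+b_2-a_1-a_2$ is balanced. The real roots $\kappa_t=d-b_t-a_{t+1}$, $3\le t\le6$, are mutually orthogonal and satisfy $(\kappa_t,o)=1$. All of $d,o,\kappa_t$ are orthogonal to $\delta$. The isotropic vector $2o-\sum\kappa_t$ contradicts Lemma 3.1.

*Case 6.* After switching at $w$, the complement of $H_n^*$ contains $H^*_{n-1}$. In $H_n^*$, the vector
$$b_2+\dots+b_6+(b_7-a_7)-2a_1-2(a_1-w)-3a_2$$
is balanced by (3.1), and it is orthogonal to $a_8,\dots,a_{11}$.

*Case 7.* A pin sequence is also one in the complement. For $j\ge2$, give $v_j$ type $0$ if it is adjacent to $v_{j-1}$, and type $1$ otherwise. Consecutive vertices of type $0$ induce a path. So we may assume that there are many vertices of type $1$.

At most twelve indices $j$ have both $v_{j-1}$ and $v_j$ of type $1$. For five such indices at mutual distance at least $3$ would contradict Lemma 3.3(2). Hence there are successive vertices $w_1,\dots,w_{14}$ of type $1$, separated by non-empty runs of type $0$. They form a clique, and there are no edges between different runs.

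Let $s_1,\dots,s_l$ be the run between $w_t$ and $w_{t+1}$, and put $r_t=s_1-s_2+\dots\pm s_l$. This root is orthogonal to $w_1,\dots,w_{t-1}$. Its products with $w_t,w_{t+1},w_{t+2},\dots$ are
$$1,1,0,0,\dots\quad(l\text{ even}),\qquad\qquad 1,0,1,1,\dots\quad(l\text{ odd}).$$

Suppose that $l$ is even for some $5\le t\le9$. Take the five successive differences of $w_{t-4},w_{t-3},w_t,w_{t+1},w_{t+4},w_{t+5}$. Add a vertex of run $t-2$, the root $r_t$, and a vertex of run $t+2$. These eight linearly independent roots have the Gram matrix of
$$\varepsilon_i-\varepsilon_{i+1}\ (1\le i\le5),\qquad-\varepsilon_1-\varepsilon_2,\qquad\varepsilon_3+\varepsilon_4,\qquad\varepsilon_5+\varepsilon_6$$
in $\mathbb R^6$. So their radical has dimension $2$, which is impossible.

Otherwise, take the ten linearly independent roots $e_t=w_t-w_{t+1}$ and $r_t-e_t$, $5\le t\le9$. Their Gram matrix is
$$\begin{pmatrix}2-P&-1\\-1&2+P\end{pmatrix},$$
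where $P$ is the adjacency matrix of a path with five vertices. As $P$ has eigenvalues $0,\pm1,\pm\sqrt3$, this matrix is semidefinite of corank $2$. This is again impossible. ∎

## 4. Long paths

The goal of this section is the following result.

**Theorem 4.1.** *The number of strands of $\Pi$ is bounded by an absolute constant.*

By Proposition 3.5 we may assume that $G=G_\sigma$ contains an induced path $\Gamma=(p_1,\dots,p_\ell)$, with $\ell$ larger than a suitable constant. We shall derive a contradiction.

### 4.1. Neighbours of the path

**Lemma 4.2.** *After switching at vertices outside $\Gamma$, every vertex has at most six neighbours on $\Gamma$.*

*Proof.* Let $z\notin\Gamma$. By Lemma 3.3(1), the sequence $(z,p_j)$ changes its value at most $18$ times. After switching at $z$ if necessary, it vanishes on a long interval $J$.

Identify $p_j$ with $\varepsilon_j+\varepsilon_{j+1}$. The span of $\Gamma$ contains the roots $\varepsilon_i+\varepsilon_j$ with $i-j$ odd, for which $h=1$. It also contains the roots $\varepsilon_i-\varepsilon_j$ with $i-j$ even, for which $h=0$. Define $\zeta$ by $\zeta_j+\zeta_{j+1}=(z,p_j)$ and $\zeta|_J=0$. Then $z$ has product $\zeta_i\pm\zeta_j$ with these roots.

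If $\zeta_i=2$, then $z-\varepsilon_i-\varepsilon_j$ is balanced for a suitable $j\in J$. If $\zeta_i=1$ for four indices $i$, choose four orthogonal roots $\beta_i=\varepsilon_i\pm\varepsilon_{j(i)}$ with $j(i)\in J$, exactly two of them with $h=1$. Then $2z-\sum\beta_i$ is balanced. In both cases, other vertices of the interval $J$ contradict Corollary 3.2.

Since $\zeta$ never equals $2$, the recursion keeps it in $\{0,\pm1\}$. It equals $1$ at most three times. The claim follows. ∎

We perform this switching. Then any $20$ vertices are orthogonal to some four independent vertices of $\Gamma$. By Corollary 3.2,
$$\text{no balanced vector involves at most }20\text{ vertices.}\tag{4.1}$$

Write $N[z]$ for the closed neighbourhood of $z$.

**Lemma 4.3.** *After replacing $\sigma$ by $-\sigma$ if necessary, the following hold.*

1. *The set $U=\sigma^{-1}(-)$ is an ideal.*
2. *If $x<y$ lie in $U$, then $N[x]\subset N[y]$. If $x<y$ lie outside $U$, then $N[x]\supset N[y]$.*
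3. *$G$ is chordal, that is, it has no induced cycle of length at least $4$.*

*Proof.* Eight consecutive vertices of $\Gamma$ of one sign would form a zigzag in $\Pi$. Its first, third, sixth and eighth elements would contradict Lemma 2.4(2). So $\Gamma$ contains an independent set $\Gamma^-\cup\Gamma^+$ with $20$ vertices of each sign. Both parts are antichains, and each element of one is comparable with each element of the other. We may thus assume $\Gamma^-<\Gamma^+$.

A vertex in $U$ is incomparable with some element of $\Gamma^-$. Hence it lies below every element of $\Gamma^+$ with which it is comparable, and so below all but at most six of them. Dually, a vertex outside $U$ lies above all but at most six elements of $\Gamma^-$. Since a vertex in $U$ is comparable with at most six of these, (1) follows.

We also see that any two elements of $U$ have a common upper bound. By Lemma 2.4(1), the elements of $U$ above a given one form a chain. Together with (1) and the dual statement, this gives (2).

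By (2), the signs alternate along an induced cycle of length at least $4$. So its length is even, and the alternating sum of its vertices is balanced. By (4.1) the length exceeds $20$. Then the cycle itself contains four independent vertices, contradicting Corollary 3.2. ∎

Call the maximal elements of $U$ and the minimal elements of $\Pi\setminus U$ *leaders*. For each vertex $z$ there is a leader $\hat z$ of the same sign with $N[z]\subset N[\hat z]$. The leaders induce a bipartite chordal graph, hence a forest.

The sequence $\hat p_1,\dots,\hat p_\ell$ is a walk in this forest, possibly with pauses, in which each leader occurs at most six times. It traces out a large tree with degrees at most $12$. So there is a long induced path of leaders.

### 4.2. Line graphs

Let $c_0,\dots,c_{m+1}$ be a longest induced path whose inner vertices are leaders. We may assume $m\ge20$. Put $C=\{c_1,\dots,c_m\}$, and let $G_1$ be the component of $G$ containing $C$.

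**Lemma 4.4.** *Let $j+8\le m$. Let $a,a',b$ be real roots, each a vertex or a difference of two vertices, and not involving $c_{j+1},\dots,c_{j+8}$. Suppose that they have product $1$ with $c_j$ and product $0$ with $c_{j+1},\dots,c_{j+8}$. Suppose also that $(a,b)=(a',b)=0$ and $(a,a')\in\{0,1\}$. Then $h(a)=h(a')=h(b)$.*

*Proof.* The nine roots $c_j-c_{j+1}+\dots\pm c_{j+i}$, $0\le i\le8$, can serve as the $\gamma$'s in (3.1). Five have $h=1$ and four have $h=0$. If $h(a),h(a'),h(b)$ are not all equal, we can choose the $\gamma$'s so that $h(\delta)=0$. This contradicts (4.1). ∎

The same holds with the path reversed.

**Lemma 4.5.** *The set $G_1\setminus C$ is the union of sets $S_0,\dots,S_m$, where $S_j$ consists of the vertices whose set of neighbours in $C$ is $\{c_j,c_{j+1}\}\cap C$.*

*Proof.* Let $2\le j\le m-1$. No vertex $z$ off the path has $\{c_j\}$ or $\{c_{j-1},c_j,c_{j+1}\}$ as its set of neighbours on the path. To see this, assume by symmetry that $j+8\le m$. Apply Lemma 4.4 with $a=c_{j-1}$ and $a'=c_{j-1}-c_{j-2}$, taking $b=z$ in the first case and $b=c_j-z$ in the second.

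A leader outside $C$ has at most one neighbour in $C$, as the leaders form a forest. By chordality and the previous paragraph, this neighbour is $c_1$ or $c_m$.

Suppose that $z$ has distance $2$ from $C$, by way of $y$. Then $\hat y$ is adjacent to $z$ and to an element of $C$, which we may take to be $c_1$. By chordality the path $z,\hat y,c_1,\dots,c_{m+1}$ is induced. This contradicts maximality.

So every $z\in G_1\setminus C$ has a neighbour in $C$. If $\hat z\notin C$, then $z\in S_0\cup S_m$. If $\hat z=c_j$, then $z$ is adjacent to $c_j$ and $N[z]\subset N[c_j]$. By the first paragraph, $z\in S_{j-1}\cup S_j$. ∎

**Lemma 4.6.**

1. *An edge between different sets $S_j$ joins $S_0$ to $S_1$, or $S_{m-1}$ to $S_m$.*
2. *If $u\in S_0$ and $y\in S_1$ are adjacent, then every other element of $S_0$ is adjacent to $u$ and not to $y$. Every other element of $S_1$ is adjacent to $y$ and not to $u$. The same holds at the other end.*

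*Proof.* (1) For $0<j<m$ and $z\in S_j$ we have $\hat z\in\{c_j,c_{j+1}\}$, and $\hat z$ is adjacent to every neighbour of $z$ outside $C$. This settles edges from such an $S_j$ to $S_0$ or $S_m$. Edges from $S_0$ to $S_m$ are excluded by chordality.

Let $z\in S_i$ and $z'\in S_j$ be adjacent, with $0<i,j<m$. If their signs agree, their neighbourhoods are nested, so $i=j$. Otherwise $\hat z\ne\hat z'$ are two common neighbours in $C$, and again $i=j$.

(2) Put $t^*=t$ for $t\in S_0$ and $t^*=c_1-t$ for $t\in S_1$. These roots have product $1$ with $c_1$ and product $0$ with $c_2,\dots,c_m$. For $s\ne t$, the product $(s^*,t^*)$ equals $(s,t)$ if $s,t$ lie in the same set, and $1-(s,t)$ otherwise. Now $(u^*,y^*)=0$ and $h(u^*)\ne h(y^*)$. By Lemma 4.4, every other $t^*$ has product $1$ with both $u^*$ and $y^*$. This is the claim. ∎

We call an edge $uy$ as in (2) a *fold*. There is at most one fold at each end, since by (2) two of them would induce a $4$-cycle.

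Let $S_j'$ be $S_j$ without the vertices of folds. Each $S'_j$ is homogeneous. Switch at its outside neighbours and apply Proposition 2.5. The complement of $S'_j$ is not a clique, so $S'_j$ is one. In the same way, $G\setminus G_1$ is a clique.

Hence $G_1$ is a line graph. Explicitly, its Gram matrix is that of the following vectors, in which all $\varepsilon$'s and $\eta$'s are orthonormal:
$$c_j=\varepsilon_{j-1}+\varepsilon_j,\qquad z=\varepsilon_j+\eta_z\ \ (z\in S_j'),\qquad u=\varepsilon_0+\eta,\quad y=\varepsilon_1+\eta.\tag{4.2}$$
A fold at the other end is represented in the same way. The function $h$ is half the sum of the coordinates.

With two folds there would be more vectors than coordinates. This would give a balanced vector orthogonal to all vertices, contradicting Corollary 3.2. So the vertices of $G_1$ span a root lattice of type $A$ if there is no fold, and of type $D$ if there is one.

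### 4.3. Stars with three arms

Consider a star with three arms, with all arrows pointing to the centre, which has dimension $n$. If the dimensions along an arm, starting at the leaf, are $d_1,\dots,d_s$, its *jumps* are $d_1,d_2-d_1,\dots,n-d_s$. The equation $(d,d)=2$ reads
$$\sum(\text{jump})^2=n^2+2.\tag{4.3}$$

Reflect at the centre and then outwards along each arm. This restores the orientation, and has the following effect:

(4.4) The centre gets dimension $n'=2n-j_1-j_2-j_3$, where the $j_i$ are the three last jumps. On each arm, $j_i$ is removed and a new first jump $j_i+n'-n$ is inserted.

Thus every jump occurs as the dimension at a leaf after suitable reflections. For a primitive pair all jumps are therefore positive.

*Proof of Theorem 4.1.* We have shown that all blocks of ${}^\perp K_U$ are Dynkin. By Lemma 2.2, $K_U$ is transjective. By §2.4, $G=G_1$ and $K_U$ belongs to a leaf $w$. After reflections, $K_U$ is the simple module at $w$ up to shift, and $d_w=1$. The quiver $Q\setminus w$ has type $A_k$ or $D_k$.

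In type $D_k$, let $\kappa$ be the difference of the simple roots at the two short legs. Up to sign, it is twice a coordinate vector in (4.2). So $(z_i,\kappa)$ is even for all $i$, and $(K_U,\kappa)\equiv h(\kappa)\equiv1\pmod 2$. Hence $w$ is attached to one of the short legs.

As $Q$ is not Dynkin, it is a star with three arms in both cases. By reflections at vertices other than $w$, we orient it towards the centre.

In type $A_k$, one arm has jumps $(1,n-1)$. By (4.3), all jumps on the other two arms equal $1$. Then $n'=n-1$, and (4.4) produces a zero jump.

In type $D_k$, the arms have jumps $(a,b)$, $(1,e,f)$ and $(\lambda_i)$. We have
$$a^2+b^2+e^2+f^2\ge n^2-n+1,\qquad\sum\lambda_i^2\ge n.$$
By (4.3) both are equalities. So all $\lambda_i=1$, and $\{a+e,\,b+f\}=\{n-1,n\}$. If $b+f=n$, then (4.4) produces a zero jump. Otherwise it produces $(b,a)$, $(f,1,e)$, $(1,\dots,1)$, and a second application produces a zero jump.

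In each case primitivity is contradicted. ∎

The dimension vectors met at the end of this proof are those of Simpson's hypergeometric, even and odd families [Sim91].

## 5. Long strands

Suppose that $\Pi$ has a strand of length $r_0\ge4$. For $r\ge r_0$, let $\Pi_r$ arise by replacing this strand by a chain $1<\dots<r$. Let $\mathcal D_r$ be the derived category of the incidence algebra of $\widehat\Pi_r$.

**Proposition 5.1.** *For some $r$, the category $\mathcal D_r$ is not the derived category of an acyclic quiver.*

Assume to the contrary that $\mathcal D_r\cong D^b(Q_r)$ for all $r$. Since $\widehat\Pi_r$ has a maximum, its incidence algebra is connected with vanishing first Hochschild cohomology. So $Q_r$ is a tree [Hap89]. It has $r+c$ vertices, with $c$ constant.

We still write $X_i$ and $M$ for the projectives of the incidence algebra. Let $E_j$ be the simple module at the element $j$ of the strand. For $j\ge2$ it is the cone of $X_{j-1}\to X_j$, and $\tau E_j=E_{j-1}$. With $E=E_r$ we get
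$$\mathrm{RHom}(M,E_j)=0,\qquad \mathrm{RHom}(\tau^mE,E)=0\quad(1\le m\le r-1).\tag{5.1}$$

Inserting new elements into the strand embeds $\mathcal D_r$ into $\mathcal D_{r'}$, sending projectives to projectives. The image is the left perpendicular category of the new simples. For $Y\in\mathcal D_r$ and an old index $j$, the complex $\mathrm{RHom}(Y,E_j)$ is unchanged.

By (2.2) and (5.1), the $E_j$ are regular in $\mathcal D_{r_0}=D^b(Q)$. Hence they are regular in every $\mathcal D_r$. We aim at the following statement.

**Lemma 5.2.** *For some $r$ and some slice of $\mathcal D_r$, a shift of $E$ is the simple module at a vertex with exactly one incoming and one outgoing arrow.*

If all $Q_r$ are tame, then $Q_r$ has type $\tilde D$ for large $r$. By (5.1), $E$ is quasi-simple in the large tube, and the lemma holds. So we assume in §§5.1–5.2 that $Q_r$ is wild for large $r$.

### 5.1. Additive functions

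Shift $E$ to be a module. The transjective component containing the projectives consists of objects $P_{v,t}$. Here $v$ is a vertex, the parity of $t\in\mathbb Z$ is the colour of $v$ in a bipartition, and $\tau P_{v,t}=P_{v,t-2}$.

Put $u(v,t)=\langle P_{v,t},E\rangle$, and set $u(v,t)=0$ for $t$ of the other parity. Let $u_t$ be the vector $u(\cdot,t)$. Then
$$u\ge0,\qquad u(v,t-1)+u(v,t+1)=\sum_{v'\sim v}u(v',t).\tag{5.2}$$
In particular, for neighbours $v,v'$,
$$u(v',t)\le u(v,t-1)+u(v,t+1).\tag{5.3}$$

The Euler form of two classes with functions $u,u'$ equals $u_t\cdot u_t'-u_{t+1}\cdot u'_{t-1}$, for any $t$. So (5.1) gives
$$u_{a+m}\cdot u_{a-m}=u_{a+1}\cdot u_{a-1}\qquad(a\in\mathbb Z,\ 1\le m\le r).\tag{5.4}$$

**Lemma 5.3.** *For large $r$ there is a transjective object $V$, belonging to a vertex of degree at least $3$, with $\mathrm{RHom}(V,E_j)=0$ for $2\le j\le5$.*

*Proof.* Let $\theta+\theta^{-1}$, with $\theta>1$, be the largest eigenvalue of the tree $Q_r$. Let $x$ be the positive eigenvector, normalized to have length $1$ on each colour class. By (5.2),
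$$x\cdot u_t=A\theta^t+B\theta^{-t}\qquad\text{with } A,B\ge0.$$
We claim that $AB$ decreases exponentially with $r$.

Let $\Phi$ be the Coxeter transformation, $\chi_r$ its characteristic polynomial, and $e$ the class of $E$. The number $\rho=\theta^2$ is a simple root of $\chi_r$. It is at least Lehmer's number $1.176\ldots$ [McM02].

We have $\chi_r(z)=\det(zF+F^t)$, where $F$ is the matrix of the Euler form. The object $E_3$ is orthogonal on both sides to ${}^\perp E_2\cap{}^\perp E_3\cong\mathcal D_{r-2}$. Expanding along its row gives
$$\chi_r=(1+z)\chi_{r-1}-z\chi_{r-2}.$$
So there is a non-zero rational function $R$, independent of $r$, with
$$\langle(z-\Phi)^{-1}e,e\rangle=\frac{\chi_{r-1}}{\chi_r}=\frac{z^{r-1}R-1}{z^rR-1}.$$
The first equality is Cramer's rule.

The components of $e$ for the eigenvalues $\rho^{\pm1}$ have the functions $A\theta^tx_v$ and $B\theta^{-t}x_v$. Hence the residue of the left side at $\rho$ is $(1-\rho)AB$. If $AB\ne0$, it follows that
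$$R(\rho)=\rho^{-r},\qquad AB=\bigl(r+\rho R'(\rho)/R(\rho)\bigr)^{-1}.$$
For large $r$, the first equation forces $\rho$ to be bounded and exponentially close to a zero of $R$. The second then proves the claim.

It follows that $x\cdot u_t$ is exponentially small on some interval of length $8$. The largest coordinate of $x$ is at least $(r+c)^{-1/2}$. It occurs at a vertex $v$ of degree at least $3$, because $\theta+\theta^{-1}>2$. The integer $u(v,t)$ therefore vanishes on this interval. Take for $V$ a suitable $P_{v,t}$. ∎

### 5.2. Passage to the limit

*Proof of Lemma 5.2.* Fix $r_1$ and $V\in\mathcal D_{r_1}$ as in Lemma 5.3. For $r>r_1$, insert the new elements between $3$ and $4$. In what follows, "bounded" means bounded independently of $r$.

*Step 1: $V$ stays transjective.* In $\mathcal D_{r_1}$, the category $V^\perp$ has at least three blocks, one of which contains $E_3$. In $\mathcal D_r$, the category $V^\perp$ is generated by these blocks and the new simples. The blocks not containing $E_3$ are left perpendicular to $E_3$ and to the new simples. By Serre duality they are orthogonal to the new simples on both sides. So there are still at least three blocks, and $V$ is transjective by Lemma 2.2.

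Let $v_0$ be its vertex in $Q_r$, and put $L=r-r_1+3$. After shifting the origin of $t$, we have $u(v_0,t)=0$ for $|t|\le L$. By (5.3),
$$u(v,t)=0\quad\text{if}\quad\operatorname{dist}(v_0,v)+|t|\le L.\tag{5.5}$$
Since $u_0$ and $u_1$ are not both zero, there is a path $v_0,\dots,v_L$ in $Q_r$. Only boundedly many vertices lie off this path. So $u_0$ and $u_1$ are supported within bounded distance of $v_L$.

*Step 2: $u_0$ and $u_1$ are bounded.* Fix $s$, and put
$$\mu_i=\max\{u(v_i,t)\mid i+|t|\le L+s\}.$$
The objects $\tau^iV$ with $|i|\le s$ are left perpendicular to all new simples except possibly the first $s$ and the last $s$. So they lie in a fixed subcategory $\mathcal D_{r_1+2s}$, and agree with the translates of $V$ computed there. Hence $\mu_0$ is bounded.

By (5.3) we always have $\mu_{i+1}\le2\mu_i$. Suppose that $v_{i-s+1},\dots,v_i$ have degree $2$. Then (5.2) gives
$$u(v_{i+1},t)-u(v_i,t+1)=u(v_{i+1-s},t-s)-u(v_{i-s},t+1-s).$$
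For $i<L$, $t\ge0$ and $i+1+t\le L+s$, the right side vanishes by (5.5). The case $t\le0$ is symmetric, so $\mu_{i+1}\le\mu_i$.

This applies to all but boundedly many $i$. Thus $\mu_L$ is bounded for each $s$, and (5.3) bounds $u_0$ and $u_1$.

*Step 3: the limit.* Pass to a subsequence along which the pointed trees $(Q_r,v_L)$ converge and $u_0,u_1$ are constant. The limit $T$ is a finite tree with one infinite ray attached. We obtain a function $u$ on $T\times\mathbb Z$, finitely supported for each $t$. It satisfies (5.2), and it satisfies (5.4) for all $m\ge1$.

Let $T_0$ be a large finite subtree of $T$ whose complement is part of the ray. We claim that $u_t$ vanishes on $T_0$ for all $t\ll0$ or for all $t\gg0$.

Suppose that $T$ is $A_\infty$ or $D_\infty$. Then $\tau$ permutes the standard coordinates up to sign in one infinite cycle, apart from one coordinate in $D_\infty$ which it negates. By (5.1), $(e,\tau e)=-1$ and $(e,\tau^2e)=0$. These conditions force $e=\pm(\varepsilon-\tau\varepsilon)$ with $\varepsilon$ in the infinite cycle. The claim follows.

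Otherwise we may take $T_0$ wild, with positive eigenvector $x$ and eigenvalue $\lambda>2$. Put $g(t)=x\cdot u_t$. Then
$$g(t-1)+g(t+1)\ge\lambda g(t).$$
As $g$ takes values in a discrete set, in each direction it either tends to infinity or is eventually zero.

Suppose that it tends to infinity in both directions, and fix $v\in T_0$. By (5.3) there are $t\to\infty$ and $t'\to-\infty$, with $t+t'$ bounded, such that $u(v,t)\,u(v,t')\to\infty$. This contradicts (5.4) and proves the claim.

Say $u_t$ vanishes on $T_0$ for $t\ll0$; the other case is symmetric. Number the vertices of the ray by $i$. By (5.2), for large $i-t$ we have $u(i,t)=\alpha(i+t)$, where $\alpha$ is finitely supported. Take a slice along which $i-t$ is a large constant on a long part of the ray.

For large $r$ in our subsequence, this gives a slice of $\mathcal D_r$ in which $E$ is supported in the interior of an unbranched, linearly oriented path. So $E$ is an interval module, and $\tau E$ is the same interval shifted by one. Since $\mathrm{Hom}(\tau E,E)=0$, the interval has length one. ∎

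### 5.3. Proof of the main theorem

*Proof of Proposition 5.1.* Take $r$ and a slice as in Lemma 5.2. Let $b,v_1,\dots,v_p,b'$ be the maximal path through the given vertex whose inner vertices have degree $2$. By reflections away from that vertex and its neighbours, we orient this path from $b$ to $b'$. In the same way we make all other arrows at $b$ incoming and all other arrows at $b'$ outgoing.

The simple modules $S_b,S_{v_1},\dots,S_{v_p},S_{b'}$ are then consecutive in the $\tau$-orbit of $E$. Neither $b$ nor $b'$ is a leaf, since $E$ is regular. The module $\tau S_{b'}$ has dimension $\deg b'-2$ at $b$ and at all neighbours of $b$. Hence
$$(e,\tau^{p+2}e)=(2-\deg b)(\deg b'-2)\ne0.$$
By (5.1) and Serre duality, $(e,\tau^me)=0$ for $2\le m\le r-1$. Therefore $p\ge r-2$.

After translating the slice, $E_2,\dots,E_{r-1}$ are the simples at consecutive inner vertices of the path. A module is left perpendicular to such a simple if and only if the arrow into that vertex is invertible. So $M$ has $r-2$ consecutive invertible arrows. Moreover $\mathcal D_{r_0}$ is the derived category of the quiver obtained by contracting $r-r_0$ of them.

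This quiver is a slice of $D^b(Q)$, and $M$ still has $r_0-2\ge2$ consecutive invertible arrows on an unbranched path. Thus reflections turn $(Q,d)$ into a subdivision. This contradicts primitivity. ∎

*Proof of Theorem 1.1.* By §2.1 and Proposition 2.3, it suffices to show that only finitely many posets come from primitive pairs.

Suppose there are infinitely many. By Theorem 4.1 they have boundedly many strands. So there is an infinite sequence of them with the same poset of strands, in which the length of each strand is constant or increases to infinity. At least one length tends to infinity. Let $\Pi$ be a member of the sequence in which that length is at least $4$.

Each $\Pi_r$ is a subposet of a later member. So $\mathcal D_r$ is generated by a partial tilting module over a quiver, and is itself the derived category of an acyclic quiver. This contradicts Proposition 5.1. ∎

## 6. An example

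**Proposition 6.1.** *The star of type $E_{10}$ with $n=8$ and jumps*
$$(4,4),\qquad(2,4,2),\qquad(1,1,1,2,1,1,1)$$
*defines a linear free divisor and is primitive.*

*Proof.* Outside a subset of codimension $2$, all arrows are injective. A representation is then a system of subspaces of $\mathbb C^8$, indexed by their dimensions:
$$A_4,\qquad B_2\subset B_6,\qquad F_1\subset F_2\subset F_3\subset F_5\subset F_6\subset F_7.$$
The open sets $B_6\cap F_2=0$ and $B_2\cap F_6=0$ cover the complement of a subset of codimension $2$. They are exchanged by duality, so it suffices to check reducedness on the first.

There $\mathbb C^8=B_6\oplus F_2$. Up to codimension $2$, the stack is that of the quiver
$$F_1\to F_2\leftarrow A_4\to B_6\leftarrow B_2,\qquad F_3/F_2\to F_5/F_2\to F_6/F_2\to F_7/F_2\to B_6.$$
Reflecting at $F_2$ and $F_1$ gives the jumps $(2,1,1,2)$, $(2,4)$, $(1,2,1,1,1)$. Applying (4.4) removes a terminal arrow $\mathbb C\to\mathbb C$ and leaves $(1,2,1,1)$, $(3,2)$, $(1,2,1,1)$. Two inverse steps lead to two complete flags and a hyperplane in $\mathbb C^4$.

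These have finitely many orbits and trivial generic stabilizer in $\mathrm{PGL}_4$. So each component of the discriminant has an open orbit, and the discriminant is reduced by [GMS11, §3.2].

For primitivity, let $u$ be the additive function of $d$, defined as in §5.1. As the jump sequences are palindromes, we can normalize $u$ to be even in $t$. By (4.4), its values at the end $w$ of the long arm, for $t=0,2,\dots,10$, are $2,1,1,1,2,1$.

Let $\delta$ be the null root of $\tilde E_8=E_{10}\setminus w$, and put $g(t)=\delta\cdot u_t$. Then $g(0)\ge48$ and
$$g(t+1)-2g(t)+g(t-1)=u(w,t).$$

Suppose that a zero dimension occurs, and let $t\ge0$ be the first time it does. Since roots have connected support, it occurs at a leaf. If the leaf is not $w$, then $u_{t-1}+u_t$ is a root of $A_9$ or $D_9$. This gives $g(t)\le32<g(0)$, which is impossible as $g$ increases. If the leaf is $w$, then $t\ge12$, and $u_{t-1}+u_t$ is a root of $\tilde E_8$. The absolute value of its defect is $g(t)-g(t-1)\ge7$. But defects of roots of $\tilde E_8$ are at most $6$ in absolute value.

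So all jumps stay positive. Hence no sequence of reflections produces an inner vertex of dimension $1$, or an arrow between spaces of equal dimension. ∎
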